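\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\numberwithin{equation}{section}

\begin{document}

\title[Butler's conjecture with at most five sections]{Butler's conjecture for coherent systems with at most five sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general curve of genus $g\ge3$. A conjecture of D.~C.~Butler predicts that the dual span construction identifies, birationally, the moduli spaces of generated coherent systems of types $(n,d,n+m)$ and $(m,d,n+m)$. We prove this for $n+m\le5$, in every degree and on every irreducible component. This settles the types $(2,d,4)$ and $(2,d,5)$, previously known in restricted ranges of degrees. Neither the bound on $n+m$ nor the bound on $g$ can be relaxed. As part of the proof, we show that the canonical bundle of a general curve is not a product of three pencils.
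\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g$. A generated coherent system of type $(n,d,n+m)$ on $X$ consists of a vector bundle $E$ of rank $n$ and degree $d$ and an $(n+m)$-dimensional space $V\subset H^0(E)$ which generates $E$. It defines a morphism from $X$ to a Grassmannian and an exact sequence
\begin{equation}\label{eq0}
0\lra M_{V,E}\lra V\otimes\cO_X\lra E\lra0.
\end{equation}
If $h^0(E^*)=0$, then $D(E,V):=(M_{V,E}^*,V^*)$ is a generated coherent system of type $(m,d,n+m)$, the \emph{dual span} of $(E,V)$. Let $S_0(n,d,n+m)$ be the moduli space of generated systems which are $\alpha$-stable for small $\alpha>0$. We study Butler's conjecture \cite{but} in the form given to it by Brambila-Paz, Mata-Guti\'errez, Newstead and Ortega \cite{bmno}.

\begin{conjecture}\label{conj}
If $X$ is general, then $D(E,V)\in S_0(m,d,n+m)$ for all $(E,V)$ in a dense open subset of $S_0(n,d,n+m)$, and $D$ is a birational equivalence between these two spaces.
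\end{conjecture}

The conjecture is said to hold \emph{non-trivially} if it holds and the spaces are non-empty. It concerns every irreducible component, including any of excess dimension, so one good example does not prove it.

Bhosle, Brambila-Paz and Newstead \cite{bbn} proved the conjecture when $n=1$ or $m=1$. The next case is $(2,d,4)$. Put $\delta_2:=\lceil2g/3\rceil+2$. The main theorem of \cite{bmno} (Theorem 5.10 there) proves this case for $g\ge3$ when
$$\max\{g-r+\lfloor g/r\rfloor,\ g+r+3\}\le d\le2\delta_2\quad\mbox{for some }r\ge1,$$
that is, for $d$ between about $g+\sqrt{g/2}$ and $4g/3$. The same paper treats $d=g+3$ for odd $g$, and $d\le12$ for $g=6$; see also \cite{chl}. For type $(2,d,5)$, Castorena and Hitching \cite{ch} obtained cases with $d\in\{2\delta_2-1,2\delta_2\}$, and Bajravani and Ortega \cite{bo} obtained the range $2\delta_2\le d\le3g/2$. Recently Feyzbakhsh, Novik and Ortega \cite{fno} proved, in any rank, that $M_{V,E}$ is stable for general $(E,V)$ when $g\ge8$ and $d>n(2g-2)$. In that range the moduli space is smooth and irreducible.

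Our main result removes all restrictions on the degree.

\begin{theorem}[{\bf Theorem \ref{main}}]
Let $X$ be a general curve of genus $g\ge3$. If $n+m\le5$, then Butler's Conjecture holds for $(n,d,n+m)$ for every $d$.
\end{theorem}

Both hypotheses are needed: the conjecture fails for $(4,9,6)$ in genus $3$ and for $(2,7,5)$ in genus $2$ (Example \ref{sharp}). For the two new families of types we have more precise statements.

\begin{theorem}[{\bf Theorems \ref{four} and \ref{five}}]
Let $X$ be a general curve of genus $g\ge3$.
\begin{enumerate}
\item[(i)] For a general point $(E,V)$ of any component of $S_0(2,d,4)$, both $E$ and $M_{V,E}$ are stable.
\item[(ii)] Butler's Conjecture holds non-trivially for $(2,d,4)$ for all $d\ge g+3$, except for $(g,d)=(3,6),(4,7)$, where $S_0(2,d,4)=\emptyset$.
\item[(iii)] Butler's Conjecture holds non-trivially for $(2,d,5)$ and $(3,d,5)$ for all $d\ge2\delta_2$.
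\end{enumerate}
\end{theorem}

For $d\le g+2$, the space $S_0(2,d,4)$ is known to be empty, except possibly when $d=g+2$ and $g\ge12$ is even \cite[Theorem 5.2, Remark 5.4]{bmno}. Our proof covers that degree, but does not decide whether the space is empty.

As in \cite{bbn,bmno,bo,fno}, we show that the systems with unstable dual span depend on too few parameters to fill a component. The difficulty is to bound the obstruction spaces which enter the count. The main new tool is the following theorem.

\begin{theorem}[{\bf Theorem \ref{three}}]
On a general curve there are no line bundles $A_1,A_2,A_3$ with $h^0(A_i)\ge2$ and $A_1\otimes A_2\otimes A_3\simeq K_X$.
\end{theorem}

Robu \cite{robu} proved this when one of the $A_i$ is a general pencil, and when $g$ is even and one of them has minimal degree. We also need a bound for the dimension of all families of type $(2,d,4)$ (Proposition \ref{excess}). For this we adapt the method of Fulton, Harris and Lazarsfeld \cite{fhl} for excess linear series.

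Section \ref{secrev} collects the known results that we use, and Section \ref{secpen} deals with products of pencils. The parameter counts are set up in Section \ref{secquot}. They are applied to systems with four sections in Section \ref{sec4} and to systems with five sections in Section \ref{sec5}.

Notation: We write $d_E$ and $\mu(E)$ for the degree and slope of a bundle $E$, and $K$ for the canonical bundle of $X$. We put $k=n+m$ and $\gamma=\lceil g/2\rceil+1$. A line bundle $A$ \emph{moves} if $h^0(A)\ge2$. A \emph{subpencil} (resp.\ \emph{subnet}) of $(E,V)$ is a line subbundle of $E$ together with a space of two (resp.\ three) of its sections lying in $V$. Unless stated otherwise, $X$ is general of genus $g\ge3$. The generality conditions do not depend on $d$.

\section{Review of coherent systems}\label{secrev}

A generated system $(E,V)$ belongs to $S_0(n,d,k)$ if and only if $E$ is semistable and every proper subbundle $E'$ with $\mu(E')=\mu(E)$ satisfies $\dim(V\cap H^0(E'))/\rk E'<k/n$. In this case $h^0(E^*)=0$. Put
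$$T(n,d,k):=\{(E,V)\in S_0(n,d,k)\mid D(E,V)\in S_0(m,d,k)\}.$$
This set is open. Butler's Conjecture holds for $(n,d,k)$ if and only if $T(n,d,k)$ is dense in $S_0(n,d,k)$ and $T(m,d,k)$ is dense in $S_0(m,d,k)$ \cite[Lemma 3.2, Theorem 3.9]{bmno}.

We work with parameter spaces which involve no stability condition. Fix $V=\mathbb{C}^k$. Let $\cQ(n,d,k)$ be the open subscheme of the Quot scheme consisting of the sequences \eqref{eq0} with $E$ locally free and $h^0(E^*)=h^0(M_{V,E})=0$. We always write
$$F:=M_{V,E}^*.$$
The dual span identifies $\cQ(n,d,k)$ with $\cQ(m,d,k)$, and an open subset of $\cQ(n,d,k)$ maps onto $S_0(n,d,k)$. The tangent space of $\cQ(n,d,k)$ is $H^0(E\otimes F)$, and every component has dimension at least
$$\chi(n,d,k):=\chi(E\otimes F)=kd-nm(g-1).$$
We call a subset \emph{thin} if it lies in a constructible subset of dimension less than $\chi(n,d,k)$. Thin sets are nowhere dense. A quotient line bundle of $E$ or $F$ is generated and non-trivial, so the image of $V$ or $V^*$ in its space of sections has dimension at least $2$.

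From classical Brill--Noether theory \cite{acgh} we use the following. The Petri map $H^0(A)\otimes H^0(K\otimes A^*)\to H^0(K)$ is injective for every line bundle $A$. The variety $G^s_e$ of linear series is non-empty if and only if $\rho=g-(s+1)(g-e+s)\ge0$. It is then smooth of dimension $\rho$, it is irreducible if $\rho>0$, and for $s\ge1$ its general points are base point free. In particular
\begin{equation}\label{bn}
h^0(A)h^1(A)\le g,\qquad h^0(A)\ge s+1\ \Longrightarrow\ d_A\ge s+\frac{sg}{s+1}.
\end{equation}
If $A$ moves, then $d_A\ge\gamma$ and $h^1(A^2)=0$. Also $\cQ(1,e,s+1)$ has dimension $\chi(1,e,s+1)$ if it is non-empty.

\begin{lemma}\label{h1}
Let $N$ be a line bundle with $d_N\ge s+\frac{sg}{s+1}$. Then $h^1(N)\le\frac g{s+1}$. The inequality is strict if $d_N\ge s+1+\frac{sg}{s+1}$.
\end{lemma}

\begin{proof}
If $h^0(N)\ge s+2$, use \eqref{bn}. Otherwise $h^1(N)\le s+g-d_N$.
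\end{proof}

Clifford's theorem for semistable bundles \cite[Theorem 2.1]{bgn} and Serre duality show that, if all Harder--Narasimhan slopes of a bundle $R$ are at least $\nu\ge0$, then
\begin{equation}\label{cliff}
h^1(R)\le\rk R\cdot\max\{0,g-\nu/2\}.
\end{equation}
Bakker and Farkas \cite{bf} proved that the rank two Clifford index of $X$ is $\gamma-2$ for $g\ge4$. By Serre duality, it follows that a semistable bundle $R$ of rank $2$ satisfies
\begin{equation}\label{mercat}
h^0(R)\ge4\mbox{ and }h^1(R)\ge4\ \Longrightarrow\ h^0(R)\le\tfrac12(d_R-g)+3.
\end{equation}
For $g=3$ the hypothesis never holds \cite[proof of Theorem 5.2(i)]{bmno}. From \eqref{mercat} and Riemann--Roch, $h^0(R)\ge4$ implies $d_R\ge g+2$.

Finally, Teixidor i Bigas \cite{tei} proved that $S^2H^0(L)\to H^0(L^2)$ is injective for every line bundle $L$ of degree at most $g+1$ on $X$.

\section{Products of pencils}\label{secpen}

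We begin with a combinatorial lemma. The vertices of the cube $\{0,1\}^3$ are ordered componentwise, and $\bar v$ is the vertex opposite to $v$. The distance between two vertices is the number of coordinates in which they differ.

\begin{lemma}\label{cube}
Let $t_{ij}\ge0$ $(i=1,2,3$; $j=0,1)$ be integers with $t_{i0}+t_{i1}\ge1$ for all $i$. Put $t(v)=\sum_it_{iv_i}$ and $S=\sum_{i,j}t_{ij}$. Let $z=1$ if $t$ vanishes at some vertex, and $z=0$ otherwise. Let $\sigma,\sigma'$ be strictly increasing integer-valued functions on the cube with $\sigma'=\sigma+t-2$, and let $\Omega=\{v\mid\sigma(v)<0<\sigma'(v)\}$. Then $S\ge|\Omega|+4-z$.
\end{lemma}

\begin{proof}
If $z=0$, there is an $i$ with $t_{i0},t_{i1}\ge1$. This gives $S\ge4-z$, which is the case $\Omega=\emptyset$. We use three observations.
\begin{enumerate}
\item[(a)] $S=t(v)+t(\bar v)\ge t(v)+1-z$ for every $v$.
\item[(b)] If $v,v'\in\Omega$ are comparable and at distance $h\ge0$, then $t(v)\ge4+h$. Indeed, $\sigma(v)\le-1-h$ or $\sigma'(v)\ge1+h$.
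\item[(c)] If $y$ is an integer and $t\ge y$ at two vertices $v,v'$ at distance $2$, then $S\ge y+2-z$. Indeed, if say $v_1=v_1'=j$, then
$$S-\tfrac12(t(v)+t(v'))=t_{1,1-j}+\tfrac12(t_{20}+t_{21}+t_{30}+t_{31}).$$
This is at least $1$, and is greater than $1$ if $z=0$.
\end{enumerate}

Suppose first that $\Omega$ contains no pair of opposite vertices, so that $|\Omega|\le4$. If $\Omega$ is a vertex or an edge, apply (b) and (a). If $\Omega$ consists of two vertices at distance $2$, three vertices of a face, or a whole face, apply (b) and (c) with $y=4,5,6$ respectively. Three configurations remain.

If $\Omega$ consists of the three neighbours of a vertex $v$, the sum of $t$ over them is $S+t(v)$. So $12\le2S-1+z$ by (a) and (b), and $S\ge7-z$. If $\Omega$ consists of $v$ and its three neighbours, the same sum is at least $15$, and $S\ge8$. If $\Omega$ consists of four vertices at mutual distance $2$, the sum of $t$ over $\Omega$ is $2S$, and again $S\ge8$.

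Now suppose that $v,\bar v\in\Omega$. Then $S\ge8$, so we may assume that $|\Omega|\ge5$. If $\Omega$ contains both $000$ and $111$, then $S\ge14$ by (b). If it contains exactly one of them, then $|\Omega|\le7$ and $S\ge5+6$. If it contains neither, it consists of five or six vertices of a hexagon. Then $v$ and $\bar v$ both have neighbours in $\Omega$, and $S\ge10$.
\end{proof}

\begin{theorem}\label{three}
On a general curve there are no moving line bundles $A_1,A_2,A_3$ with $A_1\otimes A_2\otimes A_3\simeq K$.
\end{theorem}

\begin{proof}
Suppose that there are, of degrees $d_1,d_2,d_3$, and choose a pencil in each. We use limit linear series \cite{eh}. Degenerate $X$ over a disc to a chain of elliptic curves $C_1,\dots,C_g$. Here $p_l,q_l\in C_l$ are points with $p_l-q_l$ not torsion, and $q_l$ is glued to $p_{l+1}$. After a base change and insertion of rational curves at the nodes, the total space is smooth and the three pencils are defined on the generic fibre.

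Let $(A_{il},V_{il})$ be the aspect of the $i$-th pencil on $C_l$. It has degree $d_i$. Let $a^l_{i0}<a^l_{i1}$ and $b^l_{i0}<b^l_{i1}$ be its vanishing orders at $p_l$ and $q_l$. Put $a^{g+1}_{ij}:=d_i-b^g_{i,1-j}$. The compatibility inequalities give $a^{l+1}_{ij}\ge d_i-b^l_{i,1-j}$ for all $l$. The product of the three aspects is the aspect of the canonical bundle:
\begin{equation}\label{asp}
A_{1l}\otimes A_{2l}\otimes A_{3l}\simeq K_{C_l}\big((2l-2)p_l+(2g-2l)q_l\big).
\end{equation}
For $1\le l\le g+1$ and $v\in\{0,1\}^3$, put
$$\sigma_l(v):=\sum_ia^l_{iv_i}-(2l-3).$$

We claim that $\sigma_l$ never vanishes. Clearly $\sigma_1\ge1$ and $\sigma_{g+1}\le-1$. For $2\le l\le g$, multiply sections of the $V_{il}$ of orders $a^l_{iv_i}$ at $p_l$. By \eqref{asp}, the result is a meromorphic differential on $C_l$ of order $\sigma_l(v)-1$ at $p_l$. Away from the nodes, it is a limit of holomorphic differentials on the smooth fibres. A small circle around $p_l$ deforms to a separating, hence null-homologous, loop on those fibres. So the residue at $p_l$ is zero, and $\sigma_l(v)\ne0$.

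Let $\nu_l$ be the number of vertices at which $\sigma_l<0$, and put
$$\Psi_l:=\sum_{i,j}a^l_{ij}-2(2l-3)+\nu_l.$$
Then $\Psi_1\ge3+2=5$. Since $\sum d_i=2g-2$, we also have
$$\Psi_{g+1}\le(4g-7)-(4g-2)+8=3.$$
We obtain a contradiction by showing that $\Psi_{l+1}\ge\Psi_l$.

Put $t_{ij}=a^{l+1}_{ij}-a^l_{ij}$. Some non-zero section in $V_{il}$ vanishes to order at least $a^l_{ij}$ at $p_l$ and at least $b^l_{i,1-j}$ at $q_l$. Hence $t_{ij}\ge0$, and
$$t_{ij}=0\ \Longrightarrow\ A_{il}\simeq\cO\big(a^l_{ij}p_l+(d_i-a^l_{ij})q_l\big).$$
As $p_l-q_l$ is not torsion, $t_{i0}$ and $t_{i1}$ are not both zero. So Lemma \ref{cube} applies with $\sigma=\sigma_l$ and $\sigma'=\sigma_{l+1}$. Moreover, if $t(v)=0$, comparison with \eqref{asp} gives $\sum_ia^l_{iv_i}=2l-2$. Thus $\sigma_l(v)=1$ and $\sigma_{l+1}(v)=-1$. Since $\sigma_{l+1}$ has no zeros, it follows that $\nu_{l+1}-\nu_l\ge z-|\Omega|$. Therefore
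$$\Psi_{l+1}-\Psi_l\ge S-4+z-|\Omega|\ge0.\qedhere$$
\end{proof}

\begin{corollary}\label{two}
If $A$ and $B$ move, then $h^1(A\otimes B)\le1$. If $a+b\ge g+3$, then $h^1(A\otimes B)=0$ on a dense open subset of $G^1_a\times G^1_b$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{three}. For the second, assume that $a\le b$, so that $G^1_b$ is irreducible. For each pencil $A$ of degree $a$, it contains a pencil $A(\Gamma)$ with $\Gamma$ effective, and $h^1(A^2(\Gamma))=0$.
\end{proof}

\section{Quotients of the dual span}\label{secquot}

Let $(E,V)\in\cQ(n,d,k)$, and consider an exact sequence of bundles
\begin{equation}\label{quot}
0\lra N\lra F\lra G\lra0,\qquad\rk G=r,\quad d_G=e,\quad0<r<m.
\end{equation}
Let $W$ be the image of $V^*\to H^0(G)$ and $U\subset H^0(N)$ its kernel. Write $\dim W=w=r+s$. Then $s\ge1$ and $(G,W)\in\cQ(r,e,w)$. The bundle $H:=M_{W,G}^*$ has rank $s$ and degree $e$, and there is an exact sequence
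\begin{equation}\label{butler}
0\lra N^*\lra H\oplus(U^*\otimes\cO_X)\lra E\lra0.
\end{equation}
The map $H\to E$ induces the inclusion $W^*\subset V$, so it is non-zero. This is the usual diagram associated with a subbundle of $M_{V,E}$ (see \cite{but,bo}). We keep this notation throughout. Since $0<e<d$, only finitely many triples $(r,e,s)$ occur.

\begin{lemma}\label{count1}
Fix $r,e,s$ and a ${\rm GL}(w)$-invariant constructible set $Y\subset\cQ(r,e,w)$ of dimension at most $\chi(r,e,w)+\xi$. Consider the points of $\cQ(n,d,k)$ which admit a sequence \eqref{quot} with $(G,W)\in Y$ and $h^1(N\otimes E)\le j$. They form a thin set if
$$\xi+j<\Delta:=r(d-e)+(n-s)\big(e-r(g-1)\big)-w(k-w).$$
\end{lemma}

\begin{proof}
The quotient $V^*\otimes\cO_X\to G$ depends on at most $w(k-w)+\chi(G\otimes H)+\xi$ parameters. It determines the middle term of \eqref{butler}, as a quotient of $V\otimes\cO_X$. The Quot scheme of that bundle has tangent space $H^0(N\otimes E)$ at $E$. So the set has dimension at most
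$$w(k-w)+\chi(G\otimes H)+\chi(N\otimes E)+\xi+j.$$
By Riemann--Roch, this equals $\chi(E\otimes F)-\Delta+\xi+j$.
\end{proof}

Next we consider systems of rank $2$ which are extensions
\begin{equation}\label{ext}
0\lra(A,V_1)\lra(E,V)\lra(B,V_2)\lra0
\end{equation}
of linear series of degrees $a,b$, with $k_i=\dim V_i\ge1$. Here $(B,V_2)$ is generated and $k_2\ge2$. The following is a version of \cite[Corollary 3.7]{bgmn}.

\begin{lemma}\label{count2}
Let the pair of series in \eqref{ext} vary in a constructible subset of codimension at least $c$ in $G_a^{k_1-1}\times G_b^{k_2-1}$, on which $h^1(A\otimes M_{V_2,B}^*)\le j$. The resulting points of $\cQ(2,d,k)$ form a set of dimension at most $\chi(2,d,k)-C-c+j$, where
$$C:=a+(k_1-1)(b-g+1)-k_1k_2.$$
\end{lemma}

\begin{proof}
The choice of $V_1\subset V$ takes $k_1k_2$ parameters. The two series, with their spaces of sections identified with $V_1$ and $V/V_1$ up to scalars, take at most $\chi(1,a,k_1)+\chi(1,b,k_2)-c$ parameters. The kernel of $V\otimes\cO_X\to B$ is $(V_1\otimes\cO_X)\oplus M_{V_2,B}$, and $M_{V,E}$ is the kernel of a surjection from this bundle to $A$. So it remains to choose an element of $H^0(A\otimes M^*_{V_2,B})$. This space has dimension at most $(k_2-1)(a-g+1)+b+j$. Adding up gives the result.
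\end{proof}

\begin{proposition}\label{rank2}
Let $m=2$ and $n\in\{2,3\}$. The points of $\cQ(n,d,n+2)$ which admit a sequence \eqref{quot} with $s\ge2$ and $2e<d$ form a thin set. If $n=2$, the same holds with $2e\le d$.
\end{proposition}

\begin{proof}
Here $N$ and $G$ are line bundles, and $d_N\ge e\ge s+\frac{sg}{s+1}$. For $p$ in a dense open subset $X'\subset X$, we have $h^1(N(p))=\max\{h^1(N)-1,0\}$.

Suppose first that $s\ge n$ and $2e\le d$. The subspaces $V\cap H^0(E(-p))$ with $p\in X'$ span $V$, because a linear form vanishing on all of them is a section of $E^*$. So there is an injection $\bigoplus_{i=1}^n\cO_X(p_i)\to E$ with all $p_i\in X'$. By Lemma \ref{h1},
$$h^1(N\otimes E)\le\max\left\{0,\frac{ng}{s+1}-n\right\}.$$
If $s=n$, then $\Delta=d-e-n-1\ge\frac{ng}{n+1}-1$. If $s=n+1$, then $\Delta=d-2e+g-1\ge g-1$. In both cases Lemma \ref{count1} applies with $\xi=0$.

There remains the case $n=3$, $s=2$, $2e<d$. We apply Lemma \ref{count2} to $(F,V^*)$, regarded as an extension of $(G,W)$ by the pencil $(N,U)$. We have
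$$C=d-g-5\ge2e-g-4\ge g/3.$$
A section in $W^*$ vanishing at a point $p\in X'$ gives a sequence $0\to\cO_X(\Gamma)\to H\to P\to0$, where $\Gamma\ge p$ and $P$ is a moving line bundle. Hence
$$h^1(N\otimes H)\le h^1(N(p))+h^1(N\otimes P).$$
By Lemma \ref{h1}, $h^1(N)<g/3$. If $g\ge4$, Corollary \ref{two} gives $h^1(N\otimes H)\le\max\{h^1(N),1\}<g/3$. If $g=3$, both terms vanish, since $N\otimes P$ has degree at least $6$. In either case $h^1(N\otimes H)<C$.
\end{proof}

\section{Coherent systems of type $(2,d,4)$}\label{sec4}

For $(E,V)\in\cQ(2,d,4)$, the Pl\"ucker map $\bigwedge^2V\to H^0(\det E)$ defines a morphism $f$ of degree $d$ from $X$ to a smooth quadric $Q\subset\mathbb{P}^5$. Subpencils correspond to decomposable vectors in its kernel. The points which have a subpencil form a closed subset $\cP\subset\cQ(2,d,4)$. We write $\chi=\chi(2,d,4)=4(d-g+1)$.

\begin{proposition}\label{pencils}
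The set $\cP$ is empty if $d<2\gamma$. It has dimension at most $\chi+2$ if $d=g+2$, and at most $\chi-(d-g-3)$ if $d\ge g+3$.
\end{proposition}

\begin{proof}
A subpencil gives a sequence \eqref{ext} with $k_1=k_2=2$, so $d\ge2\gamma$. We have $M^*_{V_2,B}\simeq B$ and $C=d-g-3$. By Corollary \ref{two}, we can apply Lemma \ref{count2} with $j\le1$. If $d\ge g+3$, then $c\ge1$ when $j=1$.
\end{proof}

We shall use the fact, which follows from the base point free pencil trick, that $V_1\otimes V_2\to H^0(A\otimes B)$ is injective unless the two pencils have the same moving part.

\begin{theorem}\label{four}
Let $X$ be a general curve of genus $g\ge3$.
\begin{enumerate}
\item[(i)] A general point $(E,V)$ of any component of $S_0(2,d,4)$ has no subpencil, and both $E$ and $M_{V,E}$ are stable. Hence Butler's Conjecture holds for $(2,d,4)$ for every $d$.
\item[(ii)] If $d\ge g+3$, then $S_0(2,d,4)\ne\emptyset$ unless $(g,d)=(3,6)$ or $(4,7)$.
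\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $(E,V)\notin\cP$, then every quotient line bundle of $E$ or $F$ receives at least three independent sections from $V$ or $V^*$. Apply Proposition \ref{rank2} to $(E,V)$ and to $D(E,V)$. It shows that $E$ and $F$ are stable outside the union of $\cP$ and a thin set.

It remains to show that a point $(E,V)\in\cP$ which lies over $S_0(2,d,4)$ is a limit of points outside $\cP$. Stability gives $a<b$ in \eqref{ext}, so $d\ge g+3$. If $d\ge g+4$, then $\cP$ is thin and we are done.

Let $d=g+3$, so that $\chi=16$ and $\dim\cP\le16$. As in \cite[Theorem 6.1]{bmno} (see also \cite{fo}), we exploit the fact that the determinant is special. Choose $v_3,v_4\in V$ lifting a basis of $V_2$. The image of the Pl\"ucker map is spanned by $v_3\wedge v_4$ and the $4$-dimensional space $V_1\cdot V_2$. Suppose that $v_3\wedge v_4\in V_1\cdot V_2$. Changing the lifts, we could make $v_3\wedge v_4=0$. Then $v_3,v_4$ would generate a subbundle isomorphic to $B$, contradicting the semistability of $E$. So $f(X)$ spans exactly a hyperplane $\Lambda\subset\mathbb{P}^5$.

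The space of pairs consisting of a hyperplane $\Lambda'$ and a morphism $f':X\to\Lambda'$ of degree $d$ has dimension at least $5+5d-4(g-1)$ at every point. Since $2d>2g-2$, the condition $f'(X)\subset Q$ is locally given by $2d-g+1$ equations. So $(\Lambda,f)$ lies on an irreducible family of solutions of dimension at least $3(d-g+1)+5=17$. Near this point, $f'$ determines $\Lambda'$. We obtain an irreducible subset of $\cQ(2,d,4)$ of dimension at least $17$ through $(E,V)$. It is not contained in $\cP$.

(ii) If $d\ge g+4$, the direct sum of base point free pencils of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ shows that $\cQ(2,d,4)\ne\emptyset$. Since $\cP$ is thin, $E$ is stable at a general point.

Let $d=g+3$. The case of odd $g\ge5$ is \cite[Corollary 5.6]{bmno}, and the space is empty for $g=3,4$ \cite[Remark 5.3]{bmno}. Let $g\ge6$ be even, and choose distinct pencils $A,A'$ of degree $\gamma$. Then $h^0(A\otimes A')\ge4$, so $h^1(A\otimes A')=1$ by Riemann--Roch and Corollary \ref{two}. Let $p$ be a point of the unique divisor in $|K\otimes A^*\otimes A'^*|$, which has degree $g-4>0$.

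Consider pencils $(B,V_2)$ near $A'(p)$ on the surface $G^1_{\gamma+1}$. We have $\chi(A\otimes B)=4$, and $H^0(A)\cdot V_2$ provides four independent sections. So the condition $h^1(A\otimes B)>0$ is the vanishing of one determinant. It holds at $A'(p)$, but not at $A'(q)$ for general $q$. The $A'(q)$ are the only nearby pencils with a base point. Hence there is a base point free $(B,V_2)$ with $h^0(A\otimes B)=5$.

Choose $\tau\in H^0(A\otimes B)$ outside $H^0(A)\cdot V_2$. The construction in the proof of Lemma \ref{count2} gives an extension \eqref{ext} whose Pl\"ucker map has the $5$-dimensional image $H^0(A)\cdot V_2+\mathbb{C}\tau$. So $A$ is its only subpencil. If $E$ were not stable, it would have a quotient line bundle of degree $\gamma$, necessarily with two sections. The kernel would be a second subpencil. So $E$ is stable.
\end{proof}

For systems with five sections, we need to know that $\cQ(2,e,4)$ is never much larger than expected. Put $x:=e-g-2$. Let $\Sigma_e\subset\Pic^e(X)$ be the closed set of those $L$ for which $S^2\ell\to H^0(L^2)$ fails to be injective for some $\ell\subset H^0(L)$ with $\dim\ell\le6$.

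\begin{lemma}\label{sigma}
If $x\ge0$, then $\dim\Sigma_e\le6x+5$.
\end{lemma}

\begin{proof}
We follow the method of \cite{fhl}. By \cite{tei}, $\Sigma_{g+1}=\emptyset$. With $\dim\emptyset=-1$, it suffices to prove that $\dim\Sigma_e\le\dim\Sigma_{e-1}+6$. Fix $p\in X$. By cutting $\Sigma_e$ with general hypersurfaces, we see that it is enough to show that every irreducible closed $Z\subset\Sigma_e$ of dimension $6$ meets $\Sigma_{e-1}+p$.

For some $i\le6$, there is an irreducible closed $Z'\subset G^{i-1}_e$, generically finite over $Z$, along which the multiplication map is not injective. Normalise the Poincar\'e bundle to be trivial at $p$, and let $\ell$ be the tautological bundle of rank $i$ on $Z'$. It is a subbundle of the pullback of a Picard bundle, whose dual is ample \cite[VII.2]{acgh}. Let $\theta$ be the pullback of the theta class. The $\mathbb{Q}$-twisted bundle $\ell':=\ell^*\langle-\varepsilon\theta\rangle$ is then nef for small rational $\varepsilon>0$. Chern classes of nef bundles are non-negative on subvarieties \cite[Theorem 8.2.1]{laz}, so
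$$c_i(\ell^*)\,\theta^{6-i}=\sum_{h=0}^i\varepsilon^{i-h}c_h(\ell')\,\theta^{6-h}\ge\varepsilon^i\theta^6>0.$$
Hence evaluation at $p$, which is a section of $\ell^*$, vanishes at some point of $Z'$. At that point $L(-p)\in\Sigma_{e-1}$.
\end{proof}

\begin{proposition}\label{excess}
Suppose that $\cQ(2,e,4)\ne\emptyset$, and let $\xi_4:=\dim\cQ(2,e,4)-\chi(2,e,4)$. Then $x\ge0$, and
\begin{enumerate}
\item[(i)] $\xi_4\le g-2$;
\item[(ii)] $\xi_4\le g-5$ if $g\ge7$;
\item[(iii)] $\xi_4\le\frac14(3g+5x+1)$ if $g\ge5x+25$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{pencils}, all the assertions hold for components contained in $\cP$. (For $g=3$, note that $2\gamma=g+3$.) Let $(G,W)$ be a general point of another component, of dimension $\chi(2,e,4)+\xi$. Put $L=\det G$ and $H=M^*_{W,G}$.

The kernel of $\bigwedge^2W\to H^0(L)$ contains no decomposable vector, so it has dimension at most $1$. The Pl\"ucker relation therefore shows that $L\in\Sigma_e$, and in particular $x\ge0$. The six Pl\"ucker coordinates $p_{ij}\in H^0(L)$ are non-zero and are defined up to a common scalar. Four of them determine the product of the other two, hence determine those two up to one parameter. So the points of $\cQ(2,e,4)\setminus\cP$ with determinant $L$ depend on at most $4h^0(L)$ parameters. Since $\chi(2,e,4)=4\chi(L)$, Lemma \ref{sigma} gives
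\begin{equation}\label{boundB}
\xi\le6x+5+4h^1(L).
\end{equation}

Next, $\xi\le h^1(G\otimes H)=\dim\Hom(H,K\otimes G^*)$. Suppose that some $\phi:H\to K\otimes G^*$ has as its image a line bundle $P$. It induces maps $\lambda:W^*\to H^0(P)$ and $\lambda':W\to H^0(K\otimes P^*)$. Let $w_i,w_i^*$ be dual bases. Then $\sum\lambda(w_i^*)\lambda'(w_i)\in H^0(K)$ is the trace of the composite
$$W^*\otimes\cO_X\lra H\stackrel{\phi}{\lra}K\otimes G^*\lra W^*\otimes K.$$
This trace is zero, because $G^*\to W^*\otimes\cO_X\to H$ is zero. Since the Petri map of $P$ is injective, $\sum\lambda(w_i^*)\otimes\lambda'(w_i)=0$, and so $\rk\lambda+\rk\lambda'\le4$. But $\rk\lambda\ge2$, so $\ker\lambda'$ gives a subpencil of $(G,W)$, a contradiction. Thus the quadratic map $\det:\Hom(H,K\otimes G^*)\to H^0(K^2\otimes L^{-2})$ vanishes only at $0$, and
\begin{equation}\label{boundA}
\xi\le h^0(K^2\otimes L^{-2}).
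\end{equation}

The line bundle in \eqref{boundA} has degree $2g-8-2x$, so (i) follows from Clifford's theorem. If it has $h^0\ge g-4$, then it has $h^1\ge3$, and \eqref{bn} forces $g\le6$. This proves (ii).

Now let $g\ge5x+25$. The bundle $L^2\otimes K^*$ has degree $2x+6<\gamma$, so it does not move. Then \eqref{boundA} gives $\xi\le g-6-2x$, which proves (iii) when $g\le13x+25$. Suppose that $g\ge13x+26$, and put $h=h^1(L)$. By \eqref{boundB}, it suffices to show that
$$19x+19+16h\le3g.$$
This is clear if $h\le3$. If $h\ge4$, then \eqref{bn} gives $g\ge h(x+3+h)\ge h(x+7)$. For $x=0$ we get $3g\ge21h\ge16h+20$. For $x\ge1$ we get $2g\ge16h+8(x-1)$, and adding $g\ge13x+26$ completes the proof.
\end{proof}

\section{Coherent systems with five sections}\label{sec5}

In this section we work on the open subsets of $\cQ(3,d,5)$ and $\cQ(2,d,5)$ which lie over the spaces $S_0$.

\begin{lemma}\label{ss}
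Let $(E,V)\in S_0(n,d,5)$ with $n\in\{2,3\}$. If $F$ is semistable, then $(E,V)\in T(n,d,5)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence \eqref{quot} with $e/r=d/m$ and $w/r\le5/m$. This forces $s=1$, with $e=2d/3$ if $n=2$ and $e=d/2$ if $n=3$. The non-zero map $H\to E$ then contradicts the semistability of $E$.
\end{proof}

\begin{proposition}\label{n3}
The points lying over $S_0(3,d,5)$ at which $F$ is not semistable form a thin set.
\end{proposition}

\begin{proof}
By Proposition \ref{rank2}, we need only consider sequences \eqref{quot} with $s=1$. Then $H\simeq G$ is a pencil mapping to $E$. Since $2>5/3$, the stability of $(E,V)$ gives $d\ge3e+1$. Apply Lemma \ref{count2} to $(F,V^*)$, regarded as an extension of $(G,W)$ by the net $(N,U)$. We have
$$C=d+e-2g-4\ge4\gamma-2g-3\ge1,$$
and $j=h^1(N\otimes G)\le1$ by Corollary \ref{two}. As $d_N\ge2\gamma+1\ge g+3$, the variety $G^2_{d-e}$ is irreducible and dominates $\Pic^{d-e}(X)$. For fixed $G$, its general point therefore has $h^1(N\otimes G)=0$. So $c\ge1$ when $j=1$, and always $j<C+c$.
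\end{proof}

\begin{lemma}\label{sub}
The points lying over $S_0(2,d,5)$ which have a subnet, or a subpencil whose moving part has degree $e<d/3$, form a thin set.
\end{lemma}

\begin{proof}
We have a sequence \eqref{ext} with $a\le b$ and $k_1\in\{2,3\}$. If $k_1=3$, then $C=a+2b-2g-4\ge3a-2g-4\ge2$ by \eqref{bn}, while $j=h^1(A\otimes B)\le1$. So Lemma \ref{count2} applies.

Let $k_1=2$. Then $a\ge e\ge\gamma$, $d\ge3\gamma+1$ and $C=d-g-5$. We have $j=h^0(R)$, where $R=K\otimes A^*\otimes M_{V_2,B}$ has rank $2$ and degree $4g-4-a-d\le2g-9$. We claim that
$$j\le(g-1)/2.$$
We may assume that $j\ge2$. Every quotient line bundle of $M^*_{V_2,B}$ moves, so by Corollary \ref{two} no line subbundle of $R$ moves. Thus $\bigwedge^2H^0(R)\to H^0(\det R)$ kills no decomposable vector, and $h^0(\det R)\ge2j-3$ (this is the argument of \cite[Lemma 3.9]{pr}). Clifford's theorem gives $h^0(\det R)\le g-4$, which proves the claim.

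It follows that $j<C$ unless $g$ is even, $d=3\gamma+1$ and $j=C=g/2-1$. In this last case $e=\gamma$, and it suffices to show that $c\ge1$. If $a>\gamma$, this holds because $(A,V_1)$ has a base point.

Let $a=\gamma$, so that $b=g+3$. Since $G^2_{g+3}$ is irreducible, it is enough to find, for each $A$, one generated net with $j=0$. Let $\Gamma$ be a general effective divisor of degree $g/2+2$, and put $B=A(\Gamma)$. As $h^1(A)=g/2$, the bundles $B$ and $B(-p)$ for $p\in\Gamma$ are non-special. So $B$ has a section $\tau$ which vanishes nowhere on $\Gamma$. The net $V_2=H^0(A)+\mathbb{C}\tau$ generates $B$, and there is an exact sequence
$$0\lra\cO_X(\Gamma)\lra M^*_{V_2,B}\lra A\lra0.$$
Hence $j\le h^1(B)+h^1(A^2)=0$.
\end{proof}

\begin{proposition}\label{n2}
The points lying over $S_0(2,d,5)$ at which $F$ is not semistable form a thin set.
\end{proposition}

\begin{proof}
In \eqref{quot}, take for $G$ the last quotient of the Harder--Narasimhan filtration of $F$. Then $G$ is semistable, $r\in\{1,2\}$ and $3e<rd$. If $s=1$, then $H\to E$ gives a subnet when $r=2$, and a subpencil with moving part of degree $e<d/3$ when $r=1$. By Lemma \ref{sub}, we may therefore assume that $s\ge2$. Put $j=h^1(N\otimes E)$.

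Let $r=1$, so that $d\ge3e+1$ and $e\ge2g/3+2$. For $s=2,3,4$, the value of $\Delta$ is respectively
$$d-e-6,\qquad d-2e+g-5,\qquad d-3e+2g-2.$$
Each of these is at least $g$. The Harder--Narasimhan slopes of $N\otimes E$ exceed $e+d/2>5g/3$, so $j<2g/3$ by \eqref{cliff}. Lemma \ref{count1} now applies with $\xi=0$.

Let $r=2$, so that $N$ is a line bundle with $2d_N\ge e+1$, and $s\in\{2,3\}$. A general $4$-dimensional subspace of $W$ generates $G$, so $\cQ(2,e,4)\ne\emptyset$. Let $x$ and $\xi_4$ be as in Proposition \ref{excess}. We claim that
\begin{equation}\label{key}
\xi_4+j\le g-2.
\end{equation}
Indeed, $j=h^0(K\otimes N^*\otimes E^*)$. This bundle is semistable of rank $2$ and degree
$$4g-4-e-3d_N\le\tfrac12(3g-5x-21).$$
If $g\le6$, then $j=0$, and \eqref{key} follows from Proposition \ref{excess}(i). If $g\ge7$ and $j\le3$, it follows from (ii). If $j\ge4$, then \eqref{mercat} gives $j\le\frac14(g-5x-9)$. In particular $g\ge5x+25$, and \eqref{key} follows from (iii).

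If $s=2$, then $\Delta=2d_N-4\ge e-3\ge g-1$. By \eqref{key}, Lemma \ref{count1} applies with $\xi=\xi_4$.

If $s=3$, then $\Delta=2d_N-e+2g-2\ge2g-1$. Let $Y\subset\cQ(2,e,5)$ be the locus where $G$ is semistable. On $Y$ we have $h^1(G)\le g$: either $h^1(G)\le3$, or \eqref{mercat} gives $h^1(G)=h^0(G)+g-4-x\le g-x/2$. At a general point of any component of $Y$, the first four sections generate $G$, and the fifth depends on $h^0(G)\le\chi(G)+g$ parameters. Since $\chi(2,e,5)=\chi(2,e,4)+\chi(G)$, we obtain
$$\dim Y\le\chi(2,e,5)+\xi_4+g.$$
By \eqref{key}, Lemma \ref{count1} applies with $\xi=\xi_4+g$.
\end{proof}

\begin{theorem}\label{five}
Let $X$ be a general curve of genus $g\ge3$. Then Butler's Conjecture holds for $(2,d,5)$ and $(3,d,5)$ for every $d$. It holds non-trivially for $d\ge2\delta_2$.
\end{theorem}

\begin{proof}
By Lemma \ref{ss} and Propositions \ref{n3} and \ref{n2}, $T(n,d,5)$ is dense in $S_0(n,d,5)$ for $n=2,3$. This proves the first assertion.

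Let $d\ge2\delta_2$, and choose base point free nets $(A,V_A)$ and $(B,V_B)$ of degrees $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. The only subnets of their direct sum are the two summands and the graphs of isomorphisms between them. These depend on at most one parameter. So a general hyperplane in $V_A\oplus V_B$ contains none of them, and it generates $A\oplus B$. Hence the open set of points of $\cQ(2,d,5)$ without a subnet is non-empty. At a general point of this set, $E$ is semistable, by Proposition \ref{rank2} applied to $D(E,V)$. Having no subnet, such a system belongs to $S_0(2,d,5)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a general curve of genus $g\ge3$. If $n+m\le5$, then Butler's Conjecture holds for $(n,d,n+m)$ for every $d$.
\end{theorem}

\begin{proof}
For $n=1$ or $m=1$ this is \cite{bbn}. The other cases are Theorems \ref{four} and \ref{five}.
\end{proof}

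We finish by checking that the hypotheses cannot be weakened.

\begin{example}\label{sharp}
(i) Let $g=3$. A semistable bundle of rank $2$ and degree $9$ has $h^0=5$, so $S_0(2,9,6)=\emptyset$. We show that $S_0(4,9,6)\ne\emptyset$.

Let $B$ be a generated line bundle of degree $5$, and let $(E_1,V_1)$ and $(E_2,V_2)$ be the dual spans of $|K|$ and $|B|$. The bundles $E_1,E_2$ have rank $2$ and degrees $4,5$. Their quotient line bundles have degree at least $3$, so their line subbundles have degree at most $1,2$ respectively. In particular $E_1$ is stable, and so $h^0(E_1)=3$. Since $\chi(B\otimes E_1)=10>9$, some map $B^*\to E_1$ does not extend to $V_2\otimes\cO_X$. Pushing out $0\to B^*\to V_2\otimes\cO_X\to E_2\to0$ along it gives a non-split extension $0\to E_1\to E\to E_2\to0$, generated by six independent sections. Subbundles of $E$ of ranks $1,2,3$ have degrees at most $2,4,6$, so $E$ is stable. Thus the conjecture fails for $(4,9,6)$.

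(ii) Let $g=2$ (compare \cite[Example 3.7]{bmno}). A stable bundle $E$ of rank $2$ and degree $7$ is generated and has $h^0(E)=5$. Since $\chi(E\otimes K^*)=1$, it contains $K$ as a subsheaf. So $F$ has the quotient $K$, of degree $2<7/3$. Thus the conjecture fails for $(2,7,5)$.
\end{example}

\end{document}
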